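\documentclass[fleqn,11pt]{article}
\usepackage{amscd,amssymb}
\usepackage{amsmath}
\title{Uniformly Pinched Manifolds and their Homotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\head}[1]{\medskip\noindent\underline{\textbf{#1}}:}
\newcommand{\done}{\hspace{1cm}$\blacksquare$}

\begin{document}
\maketitle

\begin{abstract}
Call a closed manifold $\delta$-pinched if it has a metric with sectional curvature $0<\delta\le K\le 1$. We show that one homotopy type can contain infinitely many $\delta$-pinched manifolds, no two of them homeomorphic. A single $\delta$ serves for the homotopy types of all non-trivial principal circle bundles $P$ over $S^2\times S^2$:

\begin{center}
\begin{tabular}{|c|c|}
\hline
order of $\pi_1P$ & $\delta$-pinched manifolds homotopy equivalent to $P$\\
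\hline
$1$ or $2$ & at least one, and finitely many\\
\hline
$3$ or more & infinitely many homeomorphism types\\
\hline
\end{tabular}
\end{center}

Three statements go into this. Theorem DG (Differential Geometry) pinches the bundle with Euler class $(a,b)$ uniformly once $a/b$ is small. Theorem HT (Homotopy Theory) says that its simple homotopy type is periodic in $b$. Theorem GT (Geometric Topology) computes a homeomorphism invariant, by filling in the universal cover, and finds that it grows linearly in $b$. Dimension five is the lowest in which such families exist.

\vspace{.4cm}
History and Acknowledgement: Ottenburger found infinite non-homeomorphic families of homotopy equivalent circle bundles over $S^2\times S^2$, using the invariant of Theorem GT [1]. He has recently given these bundles positive curvature, without a common pinching constant [2]. What is new here is the uniform pinching. Its geometric input is a metric of X.~Jiang [3], used in the way Alattar, Corro and Harvey use it in [4].
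\end{abstract}

\section*{Introduction}

Let $M$ be a closed $n$-manifold with $0<\delta\le K\le1$. Its diameter is at most $\pi/\sqrt{\delta}$ and its fundamental group is finite. By Cheeger's theorem [5], a lower bound for the volume would leave only finitely many possibilities for $M$ up to diffeomorphism.

In even dimensions Klingenberg's estimate [6] supplies such a bound. This gives the finiteness theorems of Weinstein [7] and Cheeger [5]. In odd dimensions there are infinitely many lens spaces, and infinitely many uniformly pinched Aloff-Wallach spaces [8]. But in both families the homotopy type runs off to infinity. So one asks:

\head{Question} Given $\delta>0$, does each homotopy type contain only finitely many $\delta$-pinched manifolds?

\medskip
The answer is yes when $\pi_2$ is finite, and so in dimension three. For in that case Fang and Rong [9] and Petrunin and Tuschmann [10] bound the injectivity radius of the universal cover from below, while the homotopy type fixes the order of $\pi_1$. Klingenberg and Sakai [11] conjectured such a bound for every fixed simply connected manifold. In Yau's form of the conjecture (see [9], [10]) the bound depends only on $\delta$ and the homotopy type. That form would answer the Question affirmatively in general.

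Two recent developments, which follow the discovery of positive curvature on $S^2\times S^2$ [12] and on $S^2\times S^3$ [13], bear on the Question from opposite sides.

First, the Klingenberg-Sakai conjecture is false, by work of Alattar, Corro and Harvey [4] and of Ge, Z.~Jiang, Qian and Tuschmann [14]. In their examples the pinching is uniform, but the manifold is always $S^2\times S^3$.

Second, Ottenburger [2] has infinitely many non-homeomorphic positively curved manifolds in one homotopy type. In his examples the manifold varies, but the metrics are not uniformly pinched.

We show that the two phenomena occur together. The answer to the Question is no.

\head{Main Theorem} There is a $\delta>0$ with the following property. Let $P$ be the total space of any non-trivial principal circle bundle over $S^2\times S^2$, and let $r$ be the order of the cyclic group $\pi_1P$.

a) $P$ is simple homotopy equivalent to a $\delta$-pinched manifold.

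b) If $r\ge3$, then $P$ is simple homotopy equivalent to infinitely many $\delta$-pinched manifolds, no two of which are homeomorphic, or even topologically $h$-cobordant. They are all parallelizable and all covered by $S^2\times S^3$.

c) If $r\le2$, only finitely many closed smooth manifolds are homotopy equivalent to $P$.

\medskip
The smallest instance of b) is the homotopy type of $S^2\times(S^3/\Z_3)$. For $\delta$ one may take any number less than the pinching constant of Jiang's metric. Passing to universal covers gives the

\head{Corollary} For every $r\ge3$ there are infinitely many free actions of $\Z/r$ on $S^2\times S^3$, each preserving a $\delta$-pinched metric, whose quotients are homotopy equivalent and pairwise non-homeomorphic.

\medskip
Here is the plan. The bundles are indexed by their Euler classes $(a,b)\in\Z^2$. Jiang's metric lives on the bundle $(0,1)$ and is invariant under the structure group. For that reason its curvature bounds spread to every lattice point in a cone about the $b$-axis (Section 2). Fix $a\neq0$ and move along the vertical line through $(a,b)$. One eventually enters the cone and stays there. Along the line the homotopy type repeats with period $2a^2$ (Section 3), while the $\rho$-invariant is proportional to $ab$ (Section 4). So it matters that the cone is centered on an axis, since a narrow cone about any other direction meets each vertical line in a finite set. Section 5 assembles the proof, and its Appendix draws a consequence for souls.

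Jiang's theorem, stated in Section 2, is the only recent result on which the proofs depend. The fundamental group is essential to the method. We do not answer the Question for simply connected homotopy types, where a counterexample would have odd dimension at least seven.

\section*{\S0. Background about $G$-signatures and the $\rho$-invariant}

Let a finite cyclic group $G$ act on a compact oriented $6$-manifold $W$, preserving orientation. The image of $H^3(W,\partial W;\R)$ in $H^3(W;\R)$ carries a non-degenerate invariant skew form. From it one gets a number $\sign(g,W)$ for each $g\in G$ [15, \S6]. This number is zero when the image is zero. It changes sign with the orientation, and it adds when manifolds are glued along whole boundary components [15, \S7]. We quote two further facts.

\medskip
0.1) ($G$-signature theorem [15], in the normalization of [16].) Let $X$ be a closed smooth oriented $6$-manifold with a smooth action of $G$. Suppose each component $F$ of the fixed set of $g$ is an oriented $4$-manifold whose normal bundle is a complex line bundle $\lambda$, on which $g$ acts by $e^{i\theta}\ne1$. Then
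\[
\sign(g,X)=\sum_F\int_F \coth\!\big(c_1(\lambda)+i\theta/2\big)\,L(F),
\qquad L(F)=1+\tfrac13p_1(F).
\]
Conventions differ by an overall sign, which will play no role.

\medskip
0.2) ([17, \S14B].) If $G$ acts freely on a closed oriented topological $6$-manifold $X$, preserving orientation, then $\sign(g,X)=0$ for $g\ne1$.

\medskip
Now let $M$ be a closed oriented smooth $5$-manifold with $\pi_1M=G$. The bordism group $\Omega_5^{SO}(BG)$ is finite. So for some $N>0$, the union of $N$ copies of the universal cover $\tilde M$ bounds a smooth oriented manifold $Z$ over which the action extends freely.

\head{Definition} For $g\neq1$ set $\rho(g,M)=\frac1N\sign(g,Z)$. For $G\ne1$ set
\[
R(M)=\max_{g\ne1}|\rho(g,M)|.
\]

The function $\rho$ is the invariant of Atiyah and Singer [15] and Wall [17]. The next statement is standard.

\head{Proposition 0} $\rho(g,M)$ does not depend on $N$ or $Z$. If $M$ and $M'$ are homeomorphic or topologically $h$-cobordant, then $R(M)=R(M')$.

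\head{Proof} Let $C$ be a topological $h$-cobordism from $M$ to $M'$, for example the mapping cylinder of a homeomorphism. Use $C$ to identify the fundamental groups and to match the orientations. Neither choice affects $R$.

Taking multiples, we may suppose the fillings $Z$ and $Z'$ have the same $N$. Glue $Z$ to $-Z'$ through $N$ copies of $\tilde C$. The result is a closed topological manifold with a free action. The map $H^3(\tilde C,\partial\tilde C)\to H^3(\tilde C)$ factors through $H^3(\tilde C,\tilde M)=0$, so $\sign(g,\tilde C)=0$. Additivity and 0.2) give $\sign(g,Z)=\sign(g,Z')$ for $g\ne1$. The case $C=M\times[0,1]$ is the first assertion.\done

\section*{\S1. Three descriptions of the circle bundles $P(a,b)$}

Regard $S^3$ as the unit quaternions, and let $S^1\subset S^3$ act by right multiplication. The torus $T=S^1\times S^1$ then acts freely on $E=S^3\times S^3$ with quotient $S^2\times S^2$. Let $x,y\in H^2(S^2\times S^2;\Z)$ be the Euler classes of the two Hopf bundles. Orient the base so that $\int xy=1$.

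For $(a,b)\ne(0,0)$ let $P(a,b)$ be the principal circle bundle with Euler class $ax+by$. Write
\[
r=\gcd(a,b),\qquad (a,b)=r\,(p,q).
\]
Each of the next three sections uses one of the following descriptions.

\head{Construction I} (As a quotient.) $P(a,b)$ is associated to $E$ by the character $(z,w)\mapsto z^aw^b$ of $T$. Hence
\[
P(a,b)=E/H_{a,b},\qquad H_{a,b}=\{(z,w)\in T: z^aw^b=1\}.
\]
The group $H_{a,b}$ has $r$ components, and its Lie algebra is spanned by $(b,-a)$.

\head{Construction II} (As a bundle of lens spaces.) Suppose $a>0$. Over $S^2\times\{pt\}$ the bundle restricts to the lens space $L_a=S^3/\Z_a$. The structure group acts on it by $[u]\cdot t=[u\,t^{1/a}]$. Cut the second sphere into disks $D_-$ and $D_+$, meeting in a circle which we identify with $S^1$. The Hopf bundle on that sphere has clutching function $t$, for a suitable choice of the identification. Hence
\[
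P(a,b)=(L_a\times D_-)\cup(L_a\times D_+),\qquad (v,t)_-\sim(v\cdot t^{\,b},t)_+ .
\]

\head{Construction III} (As a quotient of a boundary.) Let $\lambda$ be the Hermitian line bundle with $c_1(\lambda)=px+qy$, and let $W$ be its unit disk bundle. Then $\partial W=P(p,q)$. The $r$-th power map $\lambda\to\lambda^{\otimes r}$ gives
\[
P(a,b)=\partial W/\Z_r ,
\]
where the $r$-th roots of unity act by scalar multiplication.

\head{Proposition 1} $P(a,b)$ is parallelizable and has fundamental group $\Z/r$. Its universal cover is $P(p,q)$, which is diffeomorphic to $S^2\times S^3$.

\head{Proof} The tangent bundle is the pullback of $TS^2\oplus TS^2\oplus\R$. This is trivial, by two uses of $TS^2\oplus\R\cong\R^3$.

The space $E$ is $2$-connected and $H_{p,q}$ is a circle. So $P(p,q)$ is simply connected with $H_2=\pi_2=\Z$. Construction III now gives $\pi_1P(a,b)=\Z/r$. Finally, a closed simply connected spin $5$-manifold with $H_2=\Z$ is $S^2\times S^3$, by Smale [18].\done

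\section*{\S2. Uniform pinching in a cone of Euler classes}

\head{Theorem (X.~Jiang [3])} $S^2\times S^3$ has a Riemannian metric $g_0$ of positive sectional curvature which is invariant under right multiplication by unit quaternions on the second factor.

\medskip
We need only the invariance under $S^1$. Fix once and for all
\[
0<\delta<\min K(g_0)/\max K(g_0),
\]
and scale $g_0$ so that its curvatures lie in the open interval $(\delta,1)$.

\head{Theorem DG (Differential Geometry)} There is an $\varepsilon>0$ such that $P(a,b)$ is $\delta$-pinched whenever $b\neq0$ and $|a|\le\varepsilon|b|$.

\medskip
The proof is the method of converging horizontal planes of Huang [8] and Eschenburg [19]. It was applied to $g_0$ and the connected subgroups of $T$ in [4]. We repeat it, allowing disconnected subgroups.

\head{Proof} Let $\Pi:E\to S^2\times S^3$ be the quotient by the first circle. Let $\alpha$ be the standard connection form of the Hopf bundle on the first factor of $E$. Set
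\[
h=\Pi^*g_0+\alpha\otimes\alpha .
\]
This is a Riemannian metric on $E$ for which $\Pi$ is a Riemannian submersion. Both terms are invariant under $T$, the first because $g_0$ is invariant under the second circle.

Let $V_1,V_2$ be the Killing fields generating the two circles, and put $V^s=V_1-sV_2$. Since $T$ acts freely, $V^s$ vanishes nowhere. For an orthonormal pair $X,Y$ perpendicular to $V^s$, define
\[
2.1)\qquad \kappa(s;X,Y)=K_h(X,Y)+3\,\frac{\langle\nabla_XV^s,Y\rangle^2}{|V^s|^2}.
\]

Let $H\subset T$ be a closed subgroup whose Lie algebra is spanned by $(1,-s)$. It acts freely by isometries, so $E\to E/H$ is a Riemannian submersion with vertical space spanned by $V^s$. For horizontal fields $X,Y$ the Killing equation gives
\[
\langle[X,Y],V^s\rangle=-\langle Y,\nabla_XV^s\rangle+\langle X,\nabla_YV^s\rangle=-2\langle\nabla_XV^s,Y\rangle .
\]
By O'Neill's formula [20], the curvature of $E/H$ on the image of the plane $X\wedge Y$ is $K_h(X,Y)+\frac34|[X,Y]^{vert}|^2$. This is exactly 2.1).

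The function $\kappa$ is continuous on the compact space of all triples $(s;X,Y)$ as above with $|s|\le1$. So the set where $\kappa\notin(\delta,1)$ is compact, and its projection to the $s$-axis is compact. At $s=0$ the values of $\kappa$ are the curvatures of $g_0$. Therefore the projection misses $0$, and so it misses an interval $[-\varepsilon,\varepsilon]$ with $0<\varepsilon<1$.

Now use Construction I, with $H=H_{a,b}$ and $s=a/b$.\done

\head{Remark} The orbits of $H_{a,b}$ have total length comparable to $|b|$ when $|a|\le\varepsilon|b|$. So the volume of $P(a,b)$ is comparable to $1/|b|$. By Cheeger's theorem, the volumes must tend to zero in any infinite family of distinct $\delta$-pinched manifolds.

\section*{\S3. The simple homotopy type of $P(a,b)$ is periodic in $b$}

Fix $a>0$. The circle action on $L_a$ defines a loop $\gamma$ in $\Map(L_a,L_a)$, based at the identity, by $\gamma_t(v)=v\cdot t$. For an integer $m$, the class $[\gamma]^m$ is represented by $t\mapsto\gamma_{t^m}$.

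\head{Proposition 2} $[\gamma]^{2a^2}=1$ in $\pi_1(\Map(L_a,L_a),\mathrm{id})$.

\head{Proof} Define a continuous map
\[
\Phi:\Map(L_a,S^3)\to\Map(L_a,L_a),\qquad \Phi(\varphi)[u]=[\varphi([u])\,u].
\]
It is well defined because $\Z_a$ acts on the right. It sends the constant map $1$ to the identity.

For $t\in S^1$ put $\varphi_t([u])=u\,t\,u^{-1}$. This is well defined because $t$ commutes with $\Z_a$. Then $\varphi$ is a loop based at the constant map, and
\[
\Phi(\varphi_t)[u]=[u\,t]=\gamma_{t^a}[u].
\]
So $\Phi_*[\varphi]=[\gamma]^a$. It remains to see that the order of $\pi_1(\Map(L_a,S^3),1)$ divides $2a$.

Since $S^3$ is $2$-connected, this group is the group $[\Sigma L_a,S^3]$ of based homotopy classes. Write $L_a=Y\cup e^3$ with $Y=S^1\cup_ae^2$. The cofibration sequence gives an exact sequence
\[
\pi_4(S^3)\longrightarrow[\Sigma L_a,S^3]\longrightarrow[\Sigma Y,S^3].
\]
The left group is $\Z/2$. By Hopf's theorem the right group is $H^3(\Sigma Y;\Z)=\Z/a$.\done

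\head{Theorem HT (Homotopy Theory)} If $a>0$ and $b'\equiv b \pmod{2a^2}$, then $P(a,b)$ and $P(a,b')$ are simple homotopy equivalent.

\head{Proof} By Proposition 2, the loop $t\mapsto\gamma_{t^{b'-b}}$ extends to a map $\psi:D_+\to\Map(L_a,L_a)$. In terms of Construction II, define $f:P(a,b)\to P(a,b')$ by
\[
f(v,d)=(v,d)\quad\textrm{for } d\in D_-,\qquad\quad f(v,d)=(\psi_d(v),d)\quad\textrm{for } d\in D_+ .
\]
The two formulas agree over the equator, since $\psi_t(v\cdot t^{\,b})=v\cdot t^{\,b'}$.

Consider the three restrictions of $f$. Over $D_-$ it is the identity. Over the equator it is a diffeomorphism. Over $D_+$ it is a self-map of $L_a\times D_+$ homotopic to the identity, as one sees by contracting the argument of $\psi$ to the point $1\in\partial D_+$.

So all three restrictions are simple homotopy equivalences. By the gluing theorem $f$ is a homotopy equivalence. By the sum formula for Whitehead torsion [21, \S23] it is simple.\done

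\head{Remark} For $r$ prime to $6$, homotopy equivalences among these manifolds were found by Ottenburger [1]. We make no claim that the period $2a^2$ is the smallest one.

\section*{\S4. The $\rho$-invariant of $P(a,b)$ from a filling with fixed points}

The following computation is the one used by Ottenburger [1] to tell his examples apart. We include the proof.

\head{Theorem GT (Geometric Topology)} Let $r\geq2$, and let $g=e^{i\theta}$, $0<\theta<2\pi$, be an $r$-th root of unity. Then
\[
4.1)\qquad |\rho(g,P(a,b))|=\frac{2|ab|}{r^2}\cdot\frac{|\cos(\theta/2)|}{\sin^3(\theta/2)} .
\]
Consequently
\[
4.2)\qquad R(P(a,b))=\frac{2|ab|}{r^2}\cdot\frac{\cos(\pi/r)}{\sin^3(\pi/r)} .
\]

\head{Proof} Let $W$ be the disk bundle of Construction III. Its boundary is the universal cover of $P(a,b)$. Let $Z$ be a free filling of $N$ copies of $\partial W$, as in Section 0. Glue $N$ copies of $W$ to $-Z$ to get a closed smooth $6$-manifold $X$ with an action of $\Z_r$.

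The manifold $W$ retracts to $S^2\times S^2$. So $H^3(W;\R)=0$ and $\sign(g,W)=0$. By additivity,
\[
\sign(g,X)=-N\,\rho(g,P(a,b)).
\]

The fixed set of $g$ in $X$ consists of the $N$ zero sections. Each is $S^2\times S^2$, which has $L=1$. Each has normal bundle $\lambda$, on which $g$ acts by $e^{i\theta}$. Also $\int c_1(\lambda)^2=2pq$. Expanding 0.1) to second order in $c_1(\lambda)$, each zero section contributes
\[
\tfrac12\coth''(i\theta/2)\cdot2pq
=2pq\,\frac{\cosh(i\theta/2)}{\sinh^3(i\theta/2)}
=2i\,pq\,\frac{\cos(\theta/2)}{\sin^3(\theta/2)} .
\]
Since $pq=ab/r^2$, this proves 4.1).

The function $|\cos u|/\sin^3u$ decreases on $(0,\pi/2]$ and is symmetric about $\pi/2$. So the maximum in 4.1) is attained at $\theta=2\pi/r$. This proves 4.2).\done

\head{Corollary} For $r\ge3$, the integer $|ab|$ is an invariant of the topological $h$-cobordism class of $P(a,b)$.

\head{Proof} The order $r$ of the fundamental group is an invariant, and $\cos(\pi/r)\neq0$. Apply Proposition 0 and 4.2).\done

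\medskip
For $r=2$ the right side of 4.1) vanishes. Part c) of the Main Theorem shows that no other invariant can take its place.

\section*{\S5. Proof of the Main Theorem}

Let $P=P(a,b)$ with $(a,b)\ne(0,0)$. After interchanging the two spheres and reflecting one of them, if necessary, we may assume $a>0$. Put
\[
b_k=b+2a^2k,\qquad P_k=P(a,b_k).
\]
Take $\delta$ and $\varepsilon$ from Section 2. They do not depend on $P$. From now on consider only those integers $k$ with $b_k\ge a/\varepsilon$. All large $k$ qualify.

\head{Proof of a)} By Theorem DG each $P_k$ is $\delta$-pinched. By Theorem HT it is simple homotopy equivalent to $P$.\done

\head{Proof of b)} We have $\gcd(a,b_k)=r\ge3$, and the positive integers $ab_k$ are distinct. By the Corollary to Theorem GT, no two of the $P_k$ are topologically $h$-cobordant. In particular no two are homeomorphic. The last sentence of b) is Proposition 1.\done

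\head{Proof of c)} For any $r$, Poincar\'e duality gives $H^4(P;\mathbb{Q})\cong H_1(P;\mathbb{Q})=0$. The space $G/O$ is connected, its homotopy groups are finitely generated, and they are finite in degrees not divisible by four. Hence
\[
5.1)\qquad \textrm{the set } [P,G/O] \textrm{ of normal invariants is finite.}
\]

Now let $r\le2$. The Whitehead group of $\pi_1P$ is zero. Since $P$ is orientable, the surgery group $L_6(\Z[\pi_1P])$ is $\Z/2$ [17, \S13A]. In the surgery exact sequence [17, \S10]
\[
L_6(\Z[\pi_1P])\longrightarrow\mathcal{S}^{\mathit{Diff}}(P)\longrightarrow[P,G/O],
\]
the non-empty fibres of the second map are orbits of the group on the left. So the structure set $\mathcal{S}^{\mathit{Diff}}(P)$ is finite.\done

\head{Remark} The proof of c) applies to every closed orientable smooth $5$-manifold whose fundamental group has order at most two. By the results recalled in the Introduction, the Question has a positive answer in dimensions below five. So $S^2\times(S^3/\Z_3)$ is a counterexample of the least possible dimension, and it has the smallest fundamental group possible in that dimension.

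\section*{Appendix to \S5: Uniformly pinched souls}

Ottenburger [1] used his examples to put infinitely many non-homeomorphic souls of codimension three into one open manifold. His argument applies to the $P_k$, and now the souls are uniformly pinched.

\head{Corollary} For each $r\ge3$ there is an open $8$-manifold with fundamental group $\Z/r$ carrying infinitely many complete metrics with $0\le K\le1$, whose souls are $\delta$-pinched and pairwise non-homeomorphic.

\head{Proof} Take $P=P(r,0)$ and simple homotopy equivalences $f_k:P_k\to P$. By 5.1), infinitely many of the $f_k$ have the same normal invariant. We keep only these.

The maps $f_k\times\mathrm{id}:P_k\times D^3\to P\times D^3$ are then simple homotopy equivalences of pairs with the same normal invariant. The inclusion of the boundary $P\times S^2$ induces an isomorphism on $\pi_1$. So by the $\pi$-$\pi$ theorem [17, Theorem 3.3] and the $s$-cobordism theorem, the manifolds $P_k\times D^3$ are all diffeomorphic.

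Their interiors $P_k\times\R^3$ are therefore one manifold. The product of the metric of Theorem DG with the flat metric is complete and has $0\le K\le1$. It has $P_k\times\{0\}$ as a soul.\done

\section*{References}

\begin{enumerate}
\item Ottenburger, S. ``Simply and tangentially homotopy equivalent but non-homeomorphic homogeneous manifolds''. arXiv:1102.5708. 2011.

\item Ottenburger, S. ``Geometric deformations and topology in positive sectional curvature''. arXiv:2612.13073. 2026.

\item Jiang, X. ``Positive sectional curvature on $S^2\times S^3$ with full isometry group $\mathrm{Sp}(1)$''. arXiv:2612.24891. 2026.

\item Alattar, M., Corro, D. and Harvey, J. ``The Klingenberg-Sakai conjecture and uniform positive pinching on $S^2\times S^3$''. arXiv:2612.27612. 2026.

\item Cheeger, J. ``Finiteness theorems for Riemannian manifolds''. Amer. J. Math. 92. 1970. pp. 61-74.

\item Klingenberg, W. ``Contributions to Riemannian geometry in the large''. Ann. of Math. 69. 1959. pp. 654-666.

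\item Weinstein, A. ``On the homotopy type of positively-pinched manifolds''. Arch. Math. 18. 1967. pp. 523-524.

\item Huang, H.-M. ``Some remarks on the pinching problems''. Bull. Inst. Math. Acad. Sinica 9. 1981. pp. 321-340.

\item Fang, F. and Rong, X. ``Positive pinching, volume and second Betti number''. Geom. Funct. Anal. 9. 1999. pp. 641-674.

\item Petrunin, A. and Tuschmann, W. ``Diffeomorphism finiteness, positive pinching, and second homotopy''. Geom. Funct. Anal. 9. 1999. pp. 736-774.

\item Klingenberg, W. and Sakai, T. ``Remarks on the injectivity radius estimate for almost $1/4$-pinched manifolds''. Lecture Notes in Math. No. 1201. Springer. 1986. pp. 156-164.

\item Brendle, S. and Hung, P.K. ``A metric on $S^2\times S^2$ with positive sectional curvature''. arXiv:2608.19068. 2026.

\item Guo, S., Fang, E.X. and Lu, J. ``A metric with positive sectional curvature on $S^2\times S^3$''. arXiv:2608.22133. 2026.

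\item Ge, J., Jiang, Z., Qian, C. and Tuschmann, W. ``A counterexample to the Klingenberg-Sakai conjecture''. arXiv:2612.28939. 2026.

\item Atiyah, M.F. and Singer, I.M. ``The index of elliptic operators III''. Ann. of Math. 87. 1968. pp. 546-604.

\item Hirzebruch, F. and Zagier, D. ``The Atiyah-Singer Theorem and Elementary Number Theory''. Publish or Perish. 1974.

\item Wall, C.T.C. ``Surgery on Compact Manifolds''. Second edition. Amer. Math. Soc. 1999.

\item Smale, S. ``On the structure of 5-manifolds''. Ann. of Math. 75. 1962. pp. 38-46.

\item Eschenburg, J.-H. ``New examples of manifolds with strictly positive curvature''. Invent. Math. 66. 1982. pp. 469-480.

\item O'Neill, B. ``The fundamental equations of a submersion''. Michigan Math. J. 13. 1966. pp. 459-469.

\item Cohen, M.M. ``A Course in Simple-Homotopy Theory''. Springer. 1973.
\end{enumerate}

\end{document}
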